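\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ad}{\mathbb A}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
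\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[ ]{Large powers of CM abelian varieties in Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex abelian variety of CM type. We show that in every large
genus $g$ there is a curve whose Jacobian has an isogeny factor $A^n$ with
$n \geq c\,g^{2/3}$, where $c>0$ depends only on $A$. Thus $A^n$ is a quotient
of a Jacobian of dimension $O(n^{3/2})$, whereas the known general bounds are
exponential in $n$. We also show that a fixed abelian variety has multiplicity
$O(g^{2/3+\varepsilon})$ in the Jacobian of any congruence modular curve of
genus $g$. For a CM elliptic curve and this class of curves, $2/3$ is therefore
the exact exponent.
\end{abstract}

\maketitle

\section{Introduction}

The {\it multiplicity} $m_A(J)$ of a nonzero abelian variety $A$ in an abelian
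variety $J$ is the largest integer $n$ for which there is an isogeny
$$
J \sim A^n \times A'.
$$
For a curve $C$ with Jacobian $JC$ we write $m_A(C) = m_A(JC)$, and we let
$t_A(g)$ be the maximum of $m_A(C)$ over all curves of genus $g$. Every abelian
variety is a quotient of a Jacobian, so $t_A(g)$ is unbounded. We are concerned
with its rate of growth.

Ekedahl and Serre \cite{es} asked whether Jacobians of arbitrarily large
dimension can be isogenous to products of elliptic curves, and they gave
examples up to genus $1297$; see \cite{pr} for further genera. A quantitative
form of the problem is due to Paulhus \cite{pa}: in a given genus, how large
can $t_E(g)$ be for an elliptic curve $E$? Much is known for small $g$, but
little for large $g$. Curves whose Jacobians contain a prescribed $A^n$ can be
obtained as complete intersections in $A^n$ (for an effective version over
finite fields see Bruce and Li \cite{bl}) or as fibre products. For example,
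Hidalgo \cite{hi} realizes any $n \geq 3$ elliptic curves in genus
$1+2^{n-2}(n-2)$. Such constructions need a genus at least exponential in $n$.

Another method is the decomposition of $JC$ under a finite group $G$ of
automorphisms (see \cite{lr}, \cite{cr}). An irreducible representation of $G$
contributes a factor whose exponent is at most the degree of the
representation. By Hurwitz's bound this is at most $\sqrt{84(g-1)}$, and the
factor cannot be prescribed. A multiplicity of about this size was found by
Hecke \cite{he} in the modular curve $X(p)$ for $p \equiv 3 \bmod 4$, $p > 3$.
Its Jacobian contains $E^n$ with $n = h(-p)(p-1)/2 = g^{1/2+o(1)}$, where $E$
has complex multiplication by $\QQ(\sqrt{-p})$ and so varies with $p$.

We replace the group algebra by the Hecke algebra of a Shimura curve. Two
features of the resulting decomposition matter. (i) All Hecke characters of a
CM field with the same infinity type contribute one and the same simple complex
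abelian variety. (ii) At principal level of prime norm $p$, a Hecke module of
dimension at least $p+1$ belongs to each of these characters. There are about
$p$ characters for every connected component of the curve, and the components
have genus $O(p^3)$. This leads to the first half of our result.\\

\noindent
{\bf Theorem.} {\it Let $A$ be a nonzero complex abelian variety.

{\em (a)} If $A$ is of CM type, there is a constant $c > 0$ such that
$$
t_A(g) \geq c\, g^{2/3}
$$
for all sufficiently large $g$. In particular $A^n$ is a quotient of the
Jacobian of a curve of genus $O(n^{3/2})$.

{\em (b)} For arbitrary $A$ and every $\varepsilon > 0$ there is a constant
$c'$ such that
$$
m_A(X_\Gamma) \leq c'\, g(X_\Gamma)^{2/3+\varepsilon}
$$
for the modular curve $X_\Gamma$ of every congruence subgroup $\Gamma$ of
$\SL_2(\ZZ)$. If $A$ is an elliptic curve with complex multiplication, the
number $2/3$ cannot be lowered.}\\

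That CM factors occur in such Jacobians is well known. It goes back to Hecke
\cite{he} and Shimura \cite{sh} for modular curves; for unitary Shimura
varieties see Murty and Ramakrishnan \cite{mr} and Liu \cite{li}. Counting
Hecke characters and fixed vectors is also a familiar way to measure the growth
of cohomology, as in Marshall's work \cite{ma} on $U(3)$. For elliptic curves,
(a) follows quickly from the theorems of Hecke and Shimura (see Section
\ref{SS:ell}), although we have not found it stated. In general one has to
control the units of a totally real field and to treat all simple factors of
$A$ on a single connected curve.

The difficulty in (b) is that $\Gamma$ is arbitrary, so that its index may be
far smaller than the cube of its level $N$. We use Whittaker models to show
that $m_A(X_\Gamma)$ exceeds the number of cusps by at most a factor
$O(N^\varepsilon)$. We then bound the number of cusps by considering three
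unipotent subgroups at a time.

We do not determine the order of growth of $t_A(g)$ when all curves are
allowed. For $A$ of CM type it lies between $g^{2/3}$ and $g$, and the question
of Ekedahl and Serre is not decided here.\\

In Section \ref{S:2} we collect what we need about Hecke characters and Shimura
curves. Section \ref{S:3} constructs the curves and ends with Theorem
\ref{thmA}, which is part (a). The inequality in (b) is Theorem \ref{thmB},
proved in Section \ref{S:4}. Section \ref{S:5} gives explicit examples, which
show that the exponent is sharp, and a polynomial bound for elliptic curves
with rational $j$-invariant.

Curves are smooth and projective, and they are connected except for the Shimura
curves $X_U$. Isogenies and simplicity always refer to the ground field $\CC$.
An abelian variety is of CM type if each simple factor $A_i$ has a CM field of
degree $2\dim A_i$ as its endomorphism algebra. Number fields are subfields of
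$\Qb \subset \CC$.

\section{Arithmetic preliminaries}\label{S:2}

\subsection{Germs of Galois representations}
Fix a prime $\ell$ and an isomorphism $\Qb_\ell \simeq \CC$. For a curve or
abelian variety $Y$ over $\Qb$, let $H^1(Y)$ be its first \'etale cohomology
group with coefficients in $\Qb_\ell$. A model of $Y$ over a number field gives
an action of an open subgroup of $\Gal(\Qb/\QQ)$ on $H^1(Y)$. By Faltings
\cite{fa} this action is semisimple, and for abelian varieties $A$, $A'$ over a
number field $k$,
\begin{equation}\label{eq:falt}
\Hom_k(A',A) \otimes \Qb_\ell = \Hom_{\Gal(\Qb/k)}(H^1(A),H^1(A')).
\end{equation}

By a {\it germ} we mean a semisimple $\ell$-adic representation of an open
subgroup of $\Gal(\Qb/\QQ)$, where two representations are identified if they
become isomorphic on a smaller open subgroup. A germ is {\it irreducible} if it
is irreducible on every open subgroup. Each germ is a finite sum of irreducible
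ones, called its constituents.

\begin{lem}\label{lem:germ}
Let $A$ and $J$ be abelian varieties over $\Qb$, with $A$ simple. Let
$V \subset H^1(J)$ be stable under an open subgroup, and suppose that all
constituents of $V$ occur in $H^1(A)$. Then
$$
\dim V \leq 2 \dim A \cdot m_A(J).
$$
\end{lem}

\begin{proof}
Write $J \sim A^m \times A'$ with $\Hom(A',A) = 0$. By \eqref{eq:falt},
$H^1(A)$ and $H^1(A')$ have no common constituent. So $V$ lies in $H^1(A^m)$.
\end{proof}

\subsection{Hecke characters}\label{SS:char}
Let $K$ be a CM field with maximal totally real subfield $F$, and let $\Psi$ be
a CM type of $K$. An algebraic Hecke character $\psi$ of $K$ is {\it of type}
$\Psi$ if $\psi((a)) = \prod_{\sigma \in \Psi} \sigma(a)$ for all $a$ congruent
to $1$ modulo the conductor. Such characters exist, and any two differ by a
character of finite order. Let $\psi_\ell$ be the associated character of
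$\Gal(\Qb/K)$, normalized by geometric Frobenius elements. Its germ depends
only on $\Psi$ and is denoted by $\xi_\Psi$. Conjugation by $\Gal(\Qb/F)$
permutes the two germs $\xi_\Psi$ and $\xi_{\overline\Psi}$.

\begin{lem}\label{lem:cm}
Let $A$ be a simple abelian variety of CM type with endomorphism algebra $L$.
Suppose that $K$ is Galois over $\QQ$ and contains a copy of $L$. Then $A$ is
defined over $\Qb$, and there is a CM type $\Psi$ of $K$ such that $\xi_\Psi$
and $\xi_{\overline\Psi}$ occur in $H^1(A)$.
\end{lem}

\begin{proof}
We use the main theorem of complex multiplication (\cite{st}, \cite[\S 7]{set}).
The variety $A$ and its endomorphisms are defined over a number field
$k \supset K$. The space $H^1(A)$ is the sum of the $\ell$-adic characters of
certain Hecke characters $\psi_\sigma$ of $k$, indexed by the embeddings
$\sigma: L \ra \CC$. The infinity type of $\psi_\sigma$ is lifted from a CM
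type of the reflex field, and that of $\psi_{\overline\sigma}$ is its
conjugate. The reflex field lies in $K$, so this infinity type is lifted from a
CM type $\Psi$ of $K$. If $\psi$ is of type $\Psi$, then $\psi_\sigma$ and
$\psi \circ \Nm_{k/K}$ differ by a character of finite order. Hence they have
the same germ, and likewise for $\overline\sigma$ and $\overline\Psi$.
\end{proof}

A cuspidal automorphic representation of $\GL_2(\Ad_F)$ will be called {\it of
weight} $2$ if its central character has finite order and each archimedean
component is the discrete series of weight $2$. Automorphic induction of the
unitary normalization of $\psi$ gives such a representation $\pi(\psi)$ (see
\cite[\S 12]{jl}). Different characters of the same type give non-isomorphic
representations, and $\pi(\psi) \otimes \eta = \pi(\psi \cdot (\eta \circ \Nm))$
for every idele class character $\eta$ of $F$ of finite order.

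For a finite place $v$ of $F$ put $K_v = K \otimes_F F_v$, and let $T_v$ be the
group of units of norm $1$ in the ring of integers of $K_v$. Under the local
Langlands correspondence \cite{bh}, $\pi(\psi)_v$ belongs to the representation
induced from $\psi_v$, or to the sum of the two components of $\psi_v$ if $v$
splits. This has the following consequences.
\begin{itemize}
\item[(L1)] The conductor of $\pi(\psi)_v$ depends only on the restriction of
$\psi_v$ to the units. If $\pi(\psi)_v$ is unramified, so is $\psi_v$.
\item[(L2)] If $v$ splits in $K$, then $\pi(\psi)_v$ is the irreducible
principal series attached to the two components of $\psi_v$.
\item[(L3)] If $v$ does not split, then $\pi(\psi)_v$ is supercuspidal exactly
when $\psi_v$ is nontrivial on $T_v$. If $\pi(\psi')_v$ is a twist of
$\pi(\psi)_v$, then $\psi'_v|T_v = (\psi_v|T_v)^{\pm 1}$.
\end{itemize}

\subsection{The Hecke algebra of a Shimura curve}\label{SS:shim}
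Let $B$ be a quaternion algebra over $F$ which is split at the given embedding
$F \subset \RR$ and ramified at all other real places. Write $\nu$ for the
reduced norm and $B_f = B \otimes_F \Ad_{F,f}$. A compact open subgroup
$U \subset B_f^\times$ defines the Shimura curve
$$
X_U = B^\times \backslash \bigl( (\CC \setminus \RR) \times B_f^\times/U \bigr),
$$
to which we add the cusps when $B = M_2(\QQ)$. We use the following standard
facts, for which we refer to \cite[\S\S 1, 2]{ca}; for $F = \QQ$ they are
classical.

The curve $X_U$ has a canonical model over $F$. Its connected components over
$\CC$ are indexed by
\begin{equation}\label{eq:pi0}
\pi_0(X_U) = F_+^\times \backslash \Ad_{F,f}^\times / \nu(U),
\end{equation}
and $\Gal(\Qb/F)$ permutes them transitively. Each component is the
(compactified) quotient of the upper half plane $\HH$ by a group
$B_+^\times \cap bUb^{-1}$ with $b \in B_f^\times$. Here $F_+^\times$ consists
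of the totally positive elements and $B_+^\times = \nu^{-1}(F_+^\times)$.

The Hecke algebra $\QQ[U \backslash B_f^\times/U]$ acts by correspondences on
$X_U$, and
\begin{equation}\label{eq:dec}
H^0(X_U,\Omega^1) = \bigoplus_\pi (\pi_f^B)^U, \qquad
H^1(X_U) = \bigoplus_\pi (\pi_f^B)^U \otimes \rho_\pi .
\end{equation}
The sums run over the representations $\pi$ of weight $2$ which are square
integrable at the finite places ramified in $B$, and $\pi^B$ is the
Jacquet--Langlands transfer. The nonzero spaces $(\pi_f^B)^U$ are irreducible
and pairwise non-isomorphic modules over the complexified Hecke algebra.
Finally $\rho_\pi$ is the two-dimensional representation of $\Gal(\Qb/F)$ whose
Frobenius polynomials are the Hecke polynomials of $\pi$ at almost all primes.
Some conventions use the contragredient of $\pi$ here. This is a twist by a
character of finite order and does not affect germs. In particular,
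\begin{equation}\label{eq:rho}
\mbox{the germ of } \rho_{\pi(\psi)} \mbox{ is }
\xi_\Psi \oplus \xi_{\overline\Psi} \quad \mbox{if $\psi$ is of type $\Psi$.}
\end{equation}

\section{The curves}\label{S:3}

\subsection{The fixed data}
Let $A \sim A_1^{a_1} \times \cdots \times A_r^{a_r}$ be of CM type, with
pairwise non-isogenous simple factors $A_i$. Choose a CM field $K$, Galois over
$\QQ$, which contains the endomorphism algebras of all the $A_i$. For each $i$
let $\Psi_i$ be a CM type given by Lemma \ref{lem:cm}.

\begin{lem}\label{lem:q}
There are a prime $\fq$ of $F$, inert in $K$, and Hecke characters $\psi_i$ of
type $\Psi_i$ such that every $\pi(\psi_i)_\fq$ is supercuspidal.
\end{lem}

\begin{proof}
Choose an inert prime $\fq$ whose norm $q$ satisfies
$q+1 > 2[\cO_K^\times : \cO_F^\times]$. The group
$(\cO_K/\fq\cO_K)^\times/(\cO_F/\fq)^\times$ is cyclic of order $q+1$, and the
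image of $\cO_K^\times$ in it has index greater than $2$. So it has a character
of order greater than $2$ which is trivial on $\cO_K^\times$. Extend this to a
ray class character $\theta$ modulo $\fq$. The element
$x/\overline{x} \in T_\fq$ has the same class as $x^2$ in the cyclic group.
Hence $\theta$ is nontrivial on $T_\fq$.

Take any $\psi_i$ of type $\Psi_i$, and replace it by $\psi_i\theta$ if it is
trivial on $T_\fq$. Now (L3) applies.
\end{proof}

Let $B$ be as in Section \ref{SS:shim}, ramified at no finite place if
$[F:\QQ]$ is odd, and at $\fq$ alone if $[F:\QQ]$ is even. Let $\fn$ be an
ideal divisible by $\fq$ and by the conductors of all $\pi(\psi_i)$. We define
$U_0 = \prod_v U_v$ as follows. Where $B$ is split, $U_v$ consists of the
matrices in $\GL_2(\cO_{F,v})$ with last row congruent to $(0,1)$ modulo $\fn$.
If $B$ is ramified at $\fq$, then $U_\fq$ is a compact open subgroup acting
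trivially on the finite-dimensional representations $\pi(\psi_i)^B_\fq$. The
groups
$$
\cE = F_+^\times \cap \nu(U_0) \quad \mbox{and} \quad Z = F^\times \cap U_0
$$
have finite index in $\cO_F^\times$. Since $K$ is a CM field, they also have
finite index in $\cO_K^\times$. Let $w$ be the larger of these last two
indices, let $h_0 = |\pi_0(X_{U_0})|$, and let $a_0$ be the hyperbolic area of
$X_{U_0}$. All of this depends on $A$ only.

Now let $p$ be a prime number which splits completely in $K$ and is prime to
$\fn$, and let $\fp$ be a prime of $F$ above $p$. Put
$$
U = \ker\bigl( U_0 \ra \GL_2(\cO_F/\fp) = \GL_2(\FF_p) \bigr)
$$
and let $C_p$ be a connected component of $X_U$. For a subgroup
$S \subset \cO_K^\times$ we denote by $e(S)$ the order of its image in
$(\cO_K/\fp\cO_K)^\times \simeq \FF_p^\times \times \FF_p^\times$. These orders
vary irregularly with $p$, but only their ratios will enter, and
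\begin{equation}\label{eq:e}
\frac{1}{w}\, e(\cO_K^\times) \leq e(S) \leq e(\cO_K^\times)
\qquad \mbox{for } S = \cE \mbox{ and } S = Z.
\end{equation}

\subsection{The genus of $C_p$}

\begin{prop}\label{prop:genus}
We have $\displaystyle g(C_p) \leq 1 + \frac{w a_0}{4\pi}\, p^3$.
\end{prop}

\begin{proof}
Let $C_p$ belong to $\Gamma = B_+^\times \cap bUb^{-1}$, and put
$\Gamma_0 = B_+^\times \cap bU_0b^{-1}$. Reduction of $b^{-1}\gamma b$ modulo
$\fp$ embeds $\Gamma_0/\Gamma$ into $\GL_2(\FF_p)$. Since
$\nu(\Gamma_0) \subset \cE$, this gives
$$
[\Gamma_0:\Gamma] \leq |\SL_2(\FF_p)| \, e(\cE) \leq p^3 e(\cE).
$$
The kernel of the action of $\Gamma_0$ on $\HH$ is $Z$, and its image in
$\Gamma_0/\Gamma$ has order $e(Z)$. By \eqref{eq:e} the covering
$\Gamma \backslash \HH \ra \Gamma_0 \backslash \HH$ has degree at most $wp^3$.
So $\Gamma \backslash \HH$ has area at most $w a_0 p^3$. By the Gauss--Bonnet
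formula this area is at least $4\pi(g(C_p)-1)$.
\end{proof}

\subsection{The multiplicities $m_{A_i}(C_p)$}
Let $\Cl_\fp$ be the ray class group of $K$ modulo $\fp\cO_K$.

\begin{lem}\label{lem:ratio}
We have $\displaystyle |\Cl_\fp| \geq \frac{p-1}{w h_0}\, |\pi_0(X_U)|$.
\end{lem}

\begin{proof}
If $h_K$ is the class number of $K$, then
$|\Cl_\fp| = h_K (p-1)^2/e(\cO_K^\times)$. Since
$\nu(U_0)/\nu(U) = \FF_p^\times$, formula \eqref{eq:pi0} gives
$|\pi_0(X_U)| = h_0 (p-1)/e(\cE)$. Now use \eqref{eq:e}.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $\chi$ be a character of $\Cl_\fp$ and $1 \leq i \leq r$. Then
$\pi = \pi(\psi_i\chi)$ occurs in \eqref{eq:dec}, and
$\dim (\pi^B_f)^U \geq p+1$.
\end{lem}

\begin{proof}
The character $\chi$ is unramified outside $\fp$. As $\fq$ is inert, we have
$\chi_\fq = \eta \circ \Nm$ with an unramified character $\eta$ of
$F_\fq^\times$. So $\pi_\fq$ is an unramified twist of $\pi(\psi_i)_\fq$. In
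particular it is supercuspidal, and if $B$ is ramified at $\fq$, then $U_\fq$
acts trivially on $\pi^B_\fq$.

At a place $v \neq \fp$ where $B$ splits, the conductor of $\pi_v$ divides
$\fn$ by (L1). Hence $\pi_v^{U_v} \neq 0$.

By (L2), $\pi_\fp$ is the principal series of two characters of $\QQ_p^\times$
which are trivial on $1+p\ZZ_p$. Its vectors fixed by the principal congruence
subgroup of level $p$ form a representation of $\GL_2(\FF_p)$ induced from a
character of the Borel subgroup. This has dimension $p+1$.
\end{proof}

\begin{prop}\label{prop:mult}
For $i = 1, \ldots, r$ we have
$$
m_{A_i}(C_p) \geq \frac{p^2-1}{w h_0 \dim A_i}.
$$
\end{prop}

\begin{proof}
Let $V_i$ be the largest subspace of $H^1(X_U)$ which is stable under an open
subgroup and has no constituents other than $\xi_{\Psi_i}$ and
$\xi_{\overline\Psi_i}$. The representations $\pi(\psi_i\chi)$ are pairwise
non-isomorphic. So \eqref{eq:dec}, \eqref{eq:rho} and Lemma \ref{lem:fixed}
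give
$$
\dim V_i \geq 2(p+1)\, |\Cl_\fp|.
$$
Every component $C$ of $X_U$ is fixed by an open subgroup, so $V_i$ is the
direct sum of the spaces $V_i \cap H^1(C)$. The group $\Gal(\Qb/F)$ preserves
$V_i$, because it permutes the two germs, and it is transitive on the
components. Hence the summands all have the same dimension. By Lemma
\ref{lem:ratio},
$$
\dim \bigl( V_i \cap H^1(C_p) \bigr) \geq \frac{2(p^2-1)}{w h_0}.
$$
Both germs occur in $H^1(A_i)$, and Lemma \ref{lem:germ} finishes the proof.
\end{proof}

\subsection{Curves of every large genus}

\begin{lem}\label{lem:double}
If $C$ is a curve with $2g(C) \leq g$, then $t_A(g) \geq m_A(C)$ for every
nonzero abelian variety $A$.
\end{lem}

\begin{proof}
A double covering of $C$ with $2g - 4g(C) + 2$ branch points has genus $g$, and
its Jacobian maps onto $JC$.
\end{proof}

\begin{thm}\label{thmA}
Let $A$ be a nonzero complex abelian variety of CM type. There is a constant
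$c > 0$ such that $t_A(g) \geq c\,g^{2/3}$ for all sufficiently large $g$.
Consequently $A^n$ is a quotient of the Jacobian of a curve of genus
$O(n^{3/2})$.
\end{thm}

\begin{proof}
We have $m_A(C_p) = \min_i \lfloor m_{A_i}(C_p)/a_i \rfloor$. By Propositions
\ref{prop:genus} and \ref{prop:mult} there are $c_1, c_2 > 0$ such that
$$
m_A(C_p) \geq c_1 p^2 \quad \mbox{and} \quad g(C_p) \leq c_2 p^3
$$
for all large $p$ which split completely in $K$. Put $x = (g/2c_2)^{1/3}$. For
large $g$ the prime ideal theorem provides such a $p$ with
$x/2 \leq p \leq x$. Then $2g(C_p) \leq g$, and Lemma \ref{lem:double} gives
$t_A(g) \geq c_1x^2/4$.
\end{proof}

\section{Modular Jacobians}\label{S:4}

In this section $F = \QQ$ and $B = M_2(\QQ)$. We write $G_p = \SL_2(\ZZ_p)$,
and $G_p(j)$ for its principal congruence subgroup of level $p^j$. Let
$P_p \subset G_p$ be the group of upper triangular matrices and
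$N_p \simeq \ZZ_p$ its unipotent radical.

Let $\Gamma \subset \SL_2(\ZZ)$ be a congruence subgroup. Adjoining $-1$ does
not change $X_\Gamma$, so we assume $-1 \in \Gamma$. Let
$N = \prod_p p^{j_p}$ be its level and $\mu$ its index. Put
$$
G = \prod_{p \mid N} G_p \quad \mbox{and} \quad
G_\infty = \prod_{p \mid N} N_p,
$$
and let $H$ be the closure of $\Gamma$ in $G$, so that $[G:H] = \mu$. As usual
$\omega(N)$ and $d(N)$ are the numbers of prime divisors and of divisors of
$N$.

\subsection{The double cosets $H \backslash G/G_\infty$}
We begin with one prime. Write $[v,v']$ for the determinant of two vectors of
$\QQ_p^2$. For $v \neq 0$ and $t \in \QQ_p$ define $u_v(t) \in \SL_2(\QQ_p)$ by
$$
u_v(t)x = x + t[v,x]v.
$$
If $e_1$ is the first basis vector, then $u_{ge_1}(\ZZ_p) = gN_pg^{-1}$ for
$g \in G_p$. Given an open subgroup $H_p$ of $G_p$, let
$$
f(v) = \mbox{the measure of } \{ t \in \QQ_p \;|\; u_v(t) \in H_p \},
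$$
where $\ZZ_p$ has measure $1$. The function $f$ is positive and locally
constant, and $f(sv) = |s|^{-2}f(v)$. Let $\sigma(H_p)$ be its mean value on
the primitive vectors of $\ZZ_p^2$.

\begin{lem}\label{lem:three}
For all nonzero $v_1, v_2, v_3 \in \QQ_p^2$,
$$
f(v_1)f(v_2)f(v_3)\, \bigl| [v_1,v_2][v_2,v_3][v_1,v_3] \bigr|
\leq \frac{3}{2\,[G_p:H_p]}.
$$
\end{lem}

\begin{proof}
The left hand side is unchanged by scaling the $v_i$. So we may take them
primitive and pairwise independent. Let $\lambda$ be the Haar measure of
$\QQ_p^2$ with $\lambda(\ZZ_p^2) = 1$. The group $G_p$ is transitive on the
primitive vectors, and the stabilizer of $v_3$ is $u_{v_3}(\ZZ_p)$. Therefore
\begin{equation}\label{eq:orb}
\frac{1}{[G_p:H_p]} = \frac{\lambda(H_pv_3)}{1-p^{-2}}\, f(v_3)
\geq \lambda(H_pv_3)\, f(v_3).
\end{equation}
Choose $v_1' \in \ZZ_p^2$ with $[v_1,v_1'] = 1$ and write $x = zv_1 + yv_1'$.
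Then $y = [v_1,x]$ and $d\lambda = dz\,dy$. The element $u_{v_1}(t)$ sends
$(z,y)$ to $(z+ty,y)$. Hence every nonempty fibre of the orbit $H_pv_3$ over a
value $y$ has measure at least $f(v_1)|y|$.

The point $u_{v_2}(t)v_3$ has $y = [v_1,v_3] + t[v_1,v_2][v_2,v_3]$. So the
values of $y$ on the orbit cover a disc $D$ which contains $[v_1,v_3]$ and has
measure $f(v_2)\,|[v_1,v_2][v_2,v_3]|$. If $0 \notin D$, then $|y|$ is constant
on $D$. If $D = \beta\ZZ_p$, the mean of $|y|$ on $D$ is $|\beta|\,p/(p+1)$. In
both cases the mean is at least $\frac23 |[v_1,v_3]|$. Integrating over $D$ we
get
$$
\lambda(H_pv_3) \geq \tfrac23\, f(v_1)f(v_2)\,
\bigl| [v_1,v_2][v_2,v_3][v_1,v_3] \bigr|,
$$
which we insert into \eqref{eq:orb}.
\end{proof}

The next step passes from a bound on determinants to a bound on a measure. It
is a $p$-adic relative of the arguments used for affine arclength, as in
\cite{ob}.

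\begin{lem}\label{lem:sigma}
We have $\sigma(H_p) \leq 7\, [G_p:H_p]^{-1/3}$.
\end{lem}

\begin{proof}
Let $R$ be the right hand side in Lemma \ref{lem:three}. The function
$f(v)f(v')|[v,v']|^2$ is continuous on $\PP^1(\QQ_p) \times \PP^1(\QQ_p)$. Let
its maximum $M > 0$ be attained at $(v_1,v_2)$, and put $f_i = f(v_i)$ and
$\delta = |[v_1,v_2]|$. Then
\begin{equation}\label{eq:int}
\sigma(H_p) = \frac{p}{p+1} \int_{\QQ_p} \delta\, f(v_1+xv_2)\, dx.
\end{equation}
Indeed, this holds for the standard basis, and the integral does not depend on
the basis because $f$ is homogeneous of degree $-2$.

Let $v = v_1 + xv_2$ with $x \neq 0$. The maximality of $M$, applied to the
pairs $(v,v_2)$ and $(v_1,v)$, gives $f(v) \leq f_1$ and
$f(v) \leq f_2|x|^{-2}$. With $s = |x|(f_1/f_2)^{1/2}$ this reads
$$
\delta f(v)|x| \leq M^{1/2} \min(s,s^{-1}).
$$
Lemma \ref{lem:three}, applied to $v_1, v_2, v$, gives
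$\delta f(v)|x| \leq R/M$. The geometric mean of the two bounds with weights
$2/3$ and $1/3$ is
$$
\delta f(v)|x| \leq R^{1/3} \min(s,s^{-1})^{2/3}.
$$
Each set $|x| = p^k$ has measure less than $1$ for $dx/|x|$, and the values of
$s$ form a geometric progression of ratio $p$. So \eqref{eq:int} yields
$$
\sigma(H_p) \leq \frac{2R^{1/3}}{1-p^{-2/3}}
\leq \frac{2\,(3/2)^{1/3}}{1-2^{-2/3}}\, [G_p:H_p]^{-1/3},
$$
and the last constant is less than $7$.
\end{proof}

\begin{prop}\label{prop:cusps}
We have $N \leq \mu$ and
$$
|H \backslash G/G_\infty| \leq 7^{\omega(N)} \mu^{2/3}.
$$
\end{prop}

\begin{proof}
Put $H_p = H \cap G_p$, with associated function $f_p$. A closed subgroup of
$G_\infty \simeq \prod_{p \mid N} \ZZ_p$ is the product of its intersections
with the factors. Hence the $G_\infty$-orbit of a coset $Hg$ has length
\begin{equation}\label{eq:width}
[G_\infty : G_\infty \cap g^{-1}Hg] = \prod_{p \mid N} f_p(g_pe_1)^{-1}.
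\end{equation}
The number of orbits is the sum of the reciprocal lengths over all $\mu$
cosets. By Lemma \ref{lem:sigma} it equals
$$
\mu \prod_{p \mid N} \sigma(H_p)
\leq 7^{\omega(N)} \mu \prod_{p \mid N} [G_p:H_p]^{-1/3}
\leq 7^{\omega(N)} \mu^{2/3},
$$
where the last step uses $\prod_p H_p \subset H$.

The numbers \eqref{eq:width} are the widths of the cusps of $\Gamma$, and by
Wohlfahrt's theorem \cite{wo} their least common multiple is $N$. Since the
$g_p$ can be chosen independently, this multiple is itself a width, as was
first shown by Larcher \cite{la}. Thus $N \leq \mu$.
\end{proof}

\begin{rem}
In particular $X_\Gamma$ has $O(\mu^{2/3+\varepsilon})$ cusps. The principal
congruence subgroups show that this exponent is best possible. For power
savings of this kind in general reductive groups see Finis and Lapid \cite{fl}.
\end{rem}

\subsection{Local types}
Let us say that a smooth representation of $G_p$ has {\it size at most} $r$ if
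it embeds into a direct sum of $r$ representations $\Ind_{N_p}^{G_p} \alpha$,
where the $\alpha$ are characters of $N_p$. For $G$ we use the same term with
$G_\infty$ in place of $N_p$. A bound for the size passes to subrepresentations
and quotients. It is additive for direct sums and multiplicative for tensor
products over different primes. An $H$-invariant vector of
$\Ind_{G_\infty}^G \alpha$ is determined by one value on each double coset.
Hence a representation $W$ of $G$ of size at most $r$ satisfies
\begin{equation}\label{eq:size}
\dim W^H \leq r\, |H \backslash G/G_\infty|.
\end{equation}

Fix $j \geq 1$. To an infinite-dimensional irreducible smooth representation
$\pi$ of $\GL_2(\QQ_p)$ we attach a {\it type} $\tau$ and a representation
$M_\tau$ of $G_p$.
\begin{itemize}
\item If $\pi$ is supercuspidal, $\tau$ is its class modulo twists by
characters, and $M_\tau = \pi^{G_p(j)}$.
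\item Otherwise $\pi$ is a subquotient of the principal series of a pair
$(\chi_1,\chi_2)$, which is unique up to order. We choose an order, let $\tau$
be the restriction of $\chi_1/\chi_2$ to $\ZZ_p^\times = P_p/N_p$, and put
$M_\tau = \Ind_{P_p}^{G_p} \tau$.
\end{itemize}
In both cases $M_\tau$ depends only on $\tau$ and $j$, and it contains
$\pi^{G_p(j)}$.

\begin{prop}\label{prop:local}
The sum $\bigoplus_\tau M_\tau$ over all types has size at most $57j$.
\end{prop}

\begin{proof}
The types of the second kind together contribute $\Ind_{N_p}^{G_p} 1$. It is
therefore enough to bound the size of the supercuspidal part by $8(2j+5)$.

A character of $\QQ_p^\times$ is a square if it is trivial on $-1$. So in every
supercuspidal type we can choose a representative whose central character is
either trivial or a fixed odd character which is trivial on $1+p^2\ZZ_p$. Let
$\mathcal S$ be the set of representatives with one of these two central
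characters. We show that $\bigoplus_{\pi \in \mathcal S} \pi^{G_p(j)}$ has size
at most $4(2j+5)$.

Put $i = j+2$. A matrix congruent to $1$ modulo $p^i$ is the product of a
scalar in $1+p^{j+1}\ZZ_p$ and an element of $G_p(j)$. Hence it fixes
$\pi^{G_p(j)}$ for $\pi \in \mathcal S$. Choose an additive character $e$ of
$\QQ_p$ with kernel $\ZZ_p$, and let $W_v$ be the Whittaker function of
$v \in \pi^{G_p(j)}$ with respect to $e$. We claim that
\begin{equation}\label{eq:supp}
W_v(\diag(a,1)k) = 0 \quad \mbox{for all } k \in G_p
\mbox{ if } |\ord_p a| > i.
\end{equation}
Replacing $v$ by $\pi(k)v$, we may take $k = 1$. The function
$a \mapsto W_v(\diag(a,1))$ lies in the Kirillov model
$C_c^\infty(\QQ_p^\times)$ of $\pi$. This space has a basis $\kappa_{\chi,n}$,
where $\chi$ is a character of $\ZZ_p^\times$, $n \in \ZZ$, and
$\kappa_{\chi,n}$ is supported on $p^n\ZZ_p^\times$ with value $\chi(u)$ at
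$p^nu$. The Weyl element of $G_p$ permutes this basis up to nonzero scalars.
It takes the index $n$ to $-n-n_\chi$, where $n_\chi \geq 0$ is the conductor
exponent of a twist of $\pi$ (see \cite[37.3]{bh}). Invariance under upper
unipotent matrices congruent to $1$ modulo $p^i$ forces $n \geq -i$ for every
basis vector occurring in $v$. The same holds for the image of $v$ under the
Weyl element, so $-n-n_\chi \geq -i$. This proves \eqref{eq:supp}.

The representations in $\mathcal S$ are irreducible and pairwise
non-isomorphic, so the sum of their Whittaker spaces is direct. They also have
the same central character. By the Iwasawa decomposition, a function $W$ in
this sum is determined by the functions
$$
k \mapsto W(\diag(a,1)k) \quad \mbox{on } G_p,
$$
where $a$ runs through representatives of $\QQ_p^\times/(\ZZ_p^\times)^2$. Such
a function lies in the representation induced from the character
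$b \mapsto e(ab)$ of $N_p$. By \eqref{eq:supp}, at most $4(2i+1) = 4(2j+5)$
classes $a$ contribute on $\bigoplus_{\pi \in \mathcal S} \pi^{G_p(j)}$. This
is the required $G_p$-equivariant embedding.
\end{proof}

\subsection{The isotypical component of $A$}
Let $A$ be a simple abelian variety over $\Qb$. For a curve $Y$ let
$S_A(Y) \subset H^0(Y,\Omega^1)$ be the span of the pull-backs of holomorphic
$1$-forms under all maps $Y \ra A$. It has dimension $m_A(Y)\dim A$, and
correspondences of curves respect these subspaces.

Let $U(N) \subset \GL_2(\widehat\ZZ)$ be the principal congruence subgroup of
level $N$, so that $X(N)$ is a component of $X_{U(N)}$. The space
$S_A(X_{U(N)})$ is a module over the Hecke algebra. By \eqref{eq:dec} it is the
sum of the nonzero spaces $\pi_f^{U(N)}$ for $\pi$ in a certain set $\Pi$.
These $\pi$ are unramified outside $N$. Let $\Pi_0 \subset \Pi$ be a set of
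representatives modulo twisting by Dirichlet characters.

\begin{lem}\label{lem:types}
There is a constant $c_A$, independent of $N$, such that at most
$c_A 2^{\omega(N)}$ elements of $\Pi_0$ have prescribed types at the primes
dividing $N$.
\end{lem}

\begin{proof}
For $\pi \in \Pi$, the summand $\pi_f^{U(N)} \otimes \rho_\pi$ of
$H^1(X_{U(N)})$ meets the part coming from $A$. So $\rho_\pi$ and $H^1(A)$ have
a common constituent.

Suppose first that $\pi$ is not induced from an imaginary quadratic field. By a
theorem of Ribet \cite[\S 4]{ri} the germ of $\rho_\pi$ is irreducible, so it
is one of the constituents of $H^1(A)$. If $\rho_\pi$ and $\rho_{\pi'}$ agree
on an open normal subgroup, then by Schur's lemma they differ by a character of
finite order. Strong multiplicity one shows that $\pi'$ is then a twist of
$\pi$. Hence $\Pi_0$ has at most $\dim A$ elements of this kind.

Now let $\pi = \pi(\psi)$, where $\psi$ is a Hecke character of an imaginary
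quadratic field $K$. We may assume that its type consists of the inclusion
$K \subset \CC$. By \eqref{eq:rho}, Lemma \ref{lem:cm} and \eqref{eq:falt}, $A$
is an elliptic curve with complex multiplication by $K$. So $K$ is determined
by $A$. By (L2) and (L3), the type of $\pi_p$ leaves at most two possibilities
for $\psi_p|T_p$. By (L1) this restriction is trivial for $p \nmid N$.

Assume that $\psi$ and $\psi'$ agree on every $T_p$. On the unit ideles the
character $\psi'/\psi$ then factors through the norm, so it agrees there with
$\eta \circ \Nm$ for a Dirichlet character $\eta$. It follows that $\psi'$ is
the product of $\psi \cdot (\eta \circ \Nm)$ and a character of the class group
of $K$. Thus at most $h_K 2^{\omega(N)}$ elements of this second kind have the
prescribed types.
\end{proof}

\begin{prop}\label{prop:iso}
We have
$$
m_A(X_\Gamma) \leq c_A\, 114^{\omega(N)}\, d(N)\, |H \backslash G/G_\infty|.
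$$
\end{prop}

\begin{proof}
The classical cusp form belonging to an adelic form $\varphi$ is read off from
the restriction of $\varphi$ to $\SL_2(\RR)$. This passage is equivariant for
$\SL_2(\ZZ)$, and it maps $S_A(X_{U(N)})$ onto $S_A(X(N))$. Multiplying
$\varphi$ by $\eta \circ \det$ changes neither the classical form nor the
invariance under $U(N) \cap \SL_2(\widehat\ZZ)$. So all forms in $S_A(X(N))$
come from vectors in the representations $\pi \in \Pi_0$ which are fixed by
this last group.

For $p \nmid N$ the representation $\pi_p$ is an unramified principal series,
and $\pi_p^{G_p}$ is a line, since $G_p$ is transitive on $\PP^1(\QQ_p)$. Hence
the $G$-module $S_A(X(N))$ is a subquotient of
$$
\bigoplus_{\pi \in \Pi_0} \; \bigotimes_{p \mid N} \pi_p^{G_p(j_p)}.
$$
By Lemma \ref{lem:types} this embeds into $c_A2^{\omega(N)}$ copies of
$\bigotimes_{p \mid N} \bigl( \bigoplus_\tau M_\tau \bigr)$. By Proposition
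\ref{prop:local} its size is at most
$$
c_A 2^{\omega(N)} \prod_{p \mid N} 57 j_p \leq c_A\, 114^{\omega(N)} d(N).
$$
Finally $S_A(X_\Gamma)$ embeds into $S_A(X(N))^H$, and we apply
\eqref{eq:size}.
\end{proof}

\subsection{The upper bound}

\begin{thm}\label{thmB}
Let $A$ be a nonzero complex abelian variety and $\varepsilon > 0$. There is a
constant $c'$ such that
$$
m_A(X_\Gamma) \leq c'\, g(X_\Gamma)^{2/3+\varepsilon}
$$
for all congruence subgroups $\Gamma \subset \SL_2(\ZZ)$.
\end{thm}

\begin{proof}
Passing to a simple factor can only increase the multiplicity, so let $A$ be
simple. We may assume $m_A(X_\Gamma) > 0$. Then $g(X_\Gamma) \geq 1$, and $A$
is defined over $\Qb$, being an isogeny factor of $JX_\Gamma$. Propositions
\ref{prop:cusps} and \ref{prop:iso} give
$$
m_A(X_\Gamma) \leq c_A\, 798^{\omega(N)} d(N)\, \mu^{2/3}.
$$
Here $798^{\omega(N)}d(N) = O(N^\varepsilon)$ and $N \leq \mu$. By a theorem of
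Zograf \cite{zo}, every congruence subgroup containing $-1$ satisfies
$\mu < 128\,(g(X_\Gamma)+1)$. The theorem follows.
\end{proof}

\section{Examples}\label{S:5}

\subsection{Elliptic curves with complex multiplication}\label{SS:ell}
Let $K$ be an imaginary quadratic field with discriminant $-D$, class number
$h$ and $w_K$ roots of unity. Let $E$ be an elliptic curve with complex
multiplication by $K$, and write $\phi$ for Euler's function.

\begin{prop}\label{prop:ell}
For every $k \geq 2$, and also for $k = 1$ if $D > 4$,
$$
m_E(X(D^k)) \geq \frac{h\, \phi(D)}{w_K}\, D^{2k-2}.
$$
\end{prop}

\begin{proof}
Put $N = D^k$ and $\fm = (D^{k-1}\sqrt{-D})$. The norm $D^{2k-1}$ of $\fm$
exceeds $4$, so the roots of unity of $K$ are distinct modulo $\fm$. The number
of Hecke characters $\psi$ with $\psi((a)) = a$ for $a \equiv 1 \bmod \fm$ is
therefore
$$
\frac{h\, |(\cO_K/\fm)^\times|}{w_K} = \frac{h\, \phi(D)}{w_K}\, D^{2k-2}.
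$$
We now use the results of Hecke and Shimura \cite{sh}. Each $\psi$ gives a
newform of weight $2$, whose level divides $D \cdot D^{2k-1} = N^2$ and whose
character is $n \mapsto \left(\frac{-D}{n}\right)\psi((n))/n$. The abelian
variety of this newform is isogenous over $\CC$ to a power of $E$.

Since $N \in \fm$, the character is defined modulo $N$. So these newforms are
linearly independent elements of $S_E(X_\Gamma)$ for
$\Gamma = \Gamma_0(N^2) \cap \Gamma_1(N)$. This group is conjugate to
$\Gamma(N)$ under $\diag(N,1)$, whence $X_\Gamma \simeq X(N)$.
\end{proof}

As $g(X(N)) < N^3$, the proposition and Theorem \ref{thmB} give the last
assertion of the theorem in the introduction.

\begin{cor}
For an elliptic curve $E$ with complex multiplication,
$$
\limsup_{g(X_\Gamma) \ra \infty}
\frac{\log (1 + m_E(X_\Gamma))}{\log g(X_\Gamma)} = \frac23,
$$
where $\Gamma$ runs through all congruence subgroups of $\SL_2(\ZZ)$.
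\end{cor}

For $D = 7$ we obtain a tower which begins with Klein's quartic. The curve
$X(7^k)$ has genus $g = 1 + 2 \cdot 7^{2k-2}(7^k-6)$, and its Jacobian contains
$E^n$ with $n = 3 \cdot 7^{2k-2} > \frac12\, g^{2/3}$. From $k = 4$ on, $n$ is
larger than the bound $\sqrt{84(g-1)}$ for the exponent contributed by a single
representation of a group of automorphisms.

\begin{center}
\begin{tabular}{|c|r|r|}
\hline
$k$ & $g$ & $n$ \\
\hline
$1$ & $3$ & $3$ \\
$2$ & $4215$ & $147$ \\
$3$ & $1618275$ & $7203$ \\
$4$ & $563538711$ & $352947$ \\
\hline
\end{tabular}
\end{center}

\subsection{Other factors of modular Jacobians}
Without complex multiplication, feature (i) of the introduction is not
available. Oldforms alone still give a polynomial bound.

\begin{prop}
Let $A$ be a nonzero isogeny factor of $JX(M)$ for some $M$. Then there is a
constant $c > 0$ with $t_A(g) \geq c\,g^{1/3}$ for all large $g$.
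\end{prop}

\begin{proof}
Let $A_i$ be a simple factor of $A$ and $p \geq 5$ a prime not dividing $M$.
Choose a nonzero cusp form $f \in S_{A_i}(X(M))$ with the largest possible order
of vanishing at $\infty$. The map $z \mapsto pz$ induces a covering
$X(Mp) \ra X(M)$, so $f(pz)$ lies in $S_{A_i}(X(Mp))$. By the choice of $f$ it
does not lie in $S_{A_i}(X(M))$. Hence
$\Gamma(M)/\Gamma(Mp) = \SL_2(\FF_p)$ acts nontrivially on $S_{A_i}(X(Mp))$.

A nontrivial representation of this group has degree at least $(p-1)/2$. Thus
$m_{A_i}(X(Mp)) \geq (p-1)/(2\dim A_i)$ for every $i$, while
$g(X(Mp)) < M^3p^3$. One concludes as in the proof of Theorem \ref{thmA}.
\end{proof}

By the modularity theorem \cite{bcdt} this applies to every elliptic curve $E$
with rational $j$-invariant. For such a curve, $E^n$ is a quotient of a
Jacobian of dimension $O(n^3)$.

\begin{thebibliography}{99}

\bibitem{bcdt} C. Breuil, B. Conrad, F. Diamond, R. Taylor, {\it On the
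modularity of elliptic curves over $\QQ$: wild $3$-adic exercises}. J. Amer.
Math. Soc. 14 (2001), 843--939.

\bibitem{bl} J. Bruce, W. Li, {\it Effective bounds on the dimensions of
Jacobians covering abelian varieties}. arXiv:1804.11015.

\bibitem{bh} C. Bushnell, G. Henniart, {\it The local Langlands conjecture for
$\GL(2)$}. Grundlehren Math. Wiss. 335, Springer (2006).

\bibitem{ca} H. Carayol, {\it Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}. Ann. Sci. \'Ecole Norm. Sup. 19
(1986), 409--468.

\bibitem{cr} A. Carocca, R. E. Rodr\'iguez, {\it Jacobians with group actions
and rational idempotents}. J. Algebra 306 (2006), 322--343.

\bibitem{es} T. Ekedahl, J.-P. Serre, {\it Exemples de courbes alg\'ebriques
\`a jacobienne compl\`etement d\'ecomposable}. C. R. Acad. Sci. Paris 317
(1993), 509--513.

\bibitem{fa} G. Faltings, {\it Endlichkeitss\"atze f\"ur abelsche Variet\"aten
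\"uber Zahlk\"orpern}. Invent. Math. 73 (1983), 349--366.

\bibitem{fl} T. Finis, E. Lapid, {\it An approximation principle for congruence
subgroups}. J. Eur. Math. Soc. 20 (2018), 1075--1138.

\bibitem{he} E. Hecke, {\it Bestimmung der Perioden gewisser Integrale durch
die Theorie der Klassenk\"orper}. Math. Z. 28 (1928), 708--727.

\bibitem{hi} R. A. Hidalgo, {\it Jacobian varieties with many elliptic curves}.
arXiv:1507.07822.

\bibitem{jl} H. Jacquet, R. P. Langlands, {\it Automorphic forms on $\GL(2)$}.
Lecture Notes in Math. 114, Springer (1970).

\bibitem{lr} H. Lange, S. Recillas, {\it Abelian varieties with group action}.
J. Reine Angew. Math. 575 (2004), 135--155.

\bibitem{la} H. Larcher, {\it The cusp amplitudes of the congruence subgroups
of the classical modular group}. Illinois J. Math. 26 (1982), 164--172.

\bibitem{li} Y. Liu, {\it Fourier--Jacobi cycles and arithmetic relative trace
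formula}. Camb. J. Math. 9 (2021), 1--147.

\bibitem{ma} S. Marshall, {\it Endoscopy and cohomology growth on $U(3)$}.
Compos. Math. 150 (2014), 903--910.

\bibitem{mr} V. K. Murty, D. Ramakrishnan, {\it The Albanese of unitary Shimura
varieties}. In: The zeta functions of Picard modular surfaces, CRM, Montr\'eal
(1992), 445--464.

\bibitem{ob} D. Oberlin, {\it Affine dimension: measuring the vestiges of
curvature}. Michigan Math. J. 51 (2003), 13--26.

\bibitem{pa} J. Paulhus, {\it Decomposing Jacobians of curves with extra
automorphisms}. Acta Arith. 132 (2008), 231--244.

\bibitem{pr} J. Paulhus, A. M. Rojas, {\it Completely decomposable Jacobian
varieties in new genera}. arXiv:1603.00331.

\bibitem{ri} K. Ribet, {\it Galois representations attached to eigenforms with
Nebentypus}. In: Modular functions of one variable V, Lecture Notes in Math.
601, Springer (1977), 17--51.

\bibitem{set} J.-P. Serre, J. Tate, {\it Good reduction of abelian varieties}.
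Ann. of Math. 88 (1968), 492--517.

\bibitem{sh} G. Shimura, {\it On elliptic curves with complex multiplication as
factors of the Jacobians of modular function fields}. Nagoya Math. J. 43
(1971), 199--208.

\bibitem{st} G. Shimura, Y. Taniyama, {\it Complex multiplication of abelian
varieties and its applications to number theory}. Math. Soc. Japan (1961).

\bibitem{wo} K. Wohlfahrt, {\it An extension of F. Klein's level concept}.
Illinois J. Math. 8 (1964), 529--535.

\bibitem{zo} P. Zograf, {\it A spectral proof of Rademacher's conjecture for
congruence subgroups of the modular group}. J. Reine Angew. Math. 414 (1991),
113--116.

\end{thebibliography}

\end{document}
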